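\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\hl}{\mathfrak{m}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Maximal theorems and the Hardy--Littlewood property]{Maximal theorems that fail in a Banach lattice with the Hardy--Littlewood property}
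\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a reflexive Banach lattice with the Hardy--Littlewood property in which the lacunary spherical maximal theorem fails in every dimension. The maximal theorems along the parabola, along polynomials and primes, and for analytic Markov semigroups fail in the same lattice. Consequently, none of these scalar theorems can be obtained by dominating the averages by martingales.
\end{abstract}

\maketitle

\section{Introduction}

Many maximal theorems continue to hold for functions with values in a Banach lattice $E$, the supremum being taken in the order of $E$. The prototype is the inequality of Fefferman and Stein \cite{FS71} for the Hardy--Littlewood maximal operator and $E=\ell^q$. Bourgain \cite{Bo84} and Rubio de Francia \cite{Ru86} extended it to the Banach lattices with the UMD property. Garc\'ia-Cuerva, Mac\'ias, and Torrea \cite{GMT93} then studied the class of all lattices in which it holds, which are said to have the \emph{Hardy--Littlewood property}. This property suffices whenever the averages in question can be compared with a martingale, as Rota's theorem \cite{Ro62,St70} allows for symmetric Markov semigroups. When the scalar proof rests on curvature, on the circle method, or on square functions, the known lattice-valued versions ask more of $E$.

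We examine whether the Hardy--Littlewood property is enough for theorems of the latter kind. Let $(A_\alpha)$ be a family of positive operators on $L^p(X)$, where $p\in(1,\infty)$. We say that its \emph{lattice maximal operator} is bounded on $L^p(X;E)$ if
\[
\Bigl\|\sup_{\alpha\in I}A_\alpha f\Bigr\|_{L^p(X;E)}\le C\,\|f\|_{L^p(X;E)}
\]
for all finite sets $I$ of indices and all $f\ge0$. We consider four families:
\begin{itemize}[leftmargin=20pt]
\item The \emph{spherical means} on $\R^d$, $d\ge2$, are
\[
S_rf(x):=\int_{S^{d-1}}f(x+ru)\dd\sigma(u),
\]
with $\sigma$ the normalized surface measure. The scalar maximal theorem holds for $p>d/(d-1)$ \cite{St76,Bo86}, and for all $p>1$ along the radii $r=2^{-k}$ \cite{Ca79}. Deleaval and Kriegler \cite{DK19} proved boundedness on $L^p(\R^d;E)$ for every UMD lattice $E$, once $d$ is large in terms of $p$ and $E$.
\item The \emph{averages along a curve} $\gamma\colon[0,1]\to\R$ are
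\[
C_rf(x):=\frac1r\int_0^rf(x_1+t,x_2+\gamma(t))\dd t,\qquad x\in\R^2,\ 0<r\le1.
\]
For the parabola, the scalar maximal theorem holds for all $p>1$; see \cite{SW78}.
\item The \emph{averages along a sequence} of positive integers $a_1<a_2<\cdots$ are
\[
B_Nf(x):=\frac1N\sum_{n=1}^Nf(x+a_n),\qquad x\in\Z.
\]
The scalar maximal theorem holds for all $p>1$ along polynomials \cite{Bo89} and along the primes \cite{Wi88}. For an $\ell^2$-valued version along polynomials, see \cite{MST19}.
\item For a \emph{bounded analytic semigroup} $(T_t)_{t>0}$ of positive contractions on $L^p(X)$, the scalar maximal theorem is due to Le Merdy and Xu \cite{LMX12}. Xu \cite[Theorem 2]{Xu15} extended it to every UMD lattice.
\end{itemize}

The Hardy--Littlewood property is necessary for the lattice versions of the spherical maximal theorem and of the maximal theorem for semigroups, because spherical means and the heat semigroup control averages over balls. The UMD property is not necessary, because by positivity every scalar bound passes to $E=\ell^\infty$. This leaves the following question.

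\begin{problem}\label{prob}
Do these maximal theorems hold in every Banach lattice with the Hardy--Littlewood property?
\end{problem}

To our knowledge, no lattice with the Hardy--Littlewood property was known to fail the lacunary spherical maximal theorem, the maximal theorem along the parabola, or the maximal theorem for analytic semigroups. We show that the answer is negative for all four families, and that one lattice serves for all of them. Our main result concerns spheres and curves.

\begin{theorem}\label{thm:euclid}
There is a reflexive Banach lattice $\E$, with a $1$-unconditional basis and with the Hardy--Littlewood property, for which the following holds. Let $(A_k)_{k\ge1}$ be either of these sequences of averages on $\R^d$:
\begin{enumerate}[(a),leftmargin=25pt]
\item $A_kf(x)=\int f(x+r_ku)\dd\mu(u)$. Here $(r_k)$ is a bounded sequence of distinct positive numbers, and $\mu$ is a compactly supported probability measure that gives positive mass to the zero set of a real polynomial $P$ with $P(0)\ne0$.
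\item $A_k=C_{4^{-k}}$, where $d=2$ and $\gamma$ is continuous and strictly convex.
\end{enumerate}
Then there is a compactly supported continuous function $f\colon\R^d\to\E_+$ such that
\[
\sup_{J\ge1}\,\Bigl\|\sup_{k\le J}A_kf(x)\Bigr\|_{\E}=\infty\qquad\text{whenever }|x|\le1 .
\]
\end{theorem}

Taking $P(u)=|u|^2-1$, we see that the lacunary spherical maximal operator is unbounded on $L^p(\R^d;\E)$ for every $d$ and every $p$, however rapidly the radii decrease. We next treat the two families from ergodic theory, with the same lattice $\E$.

\begin{theorem}\label{thm:sequences}
Let $a_1<a_2<\cdots$ be positive integers such that, for every $L>0$, the set $\{n:a_{n+1}-a_n\le L\}$ has density zero. Then the lattice maximal operator of $(B_N)_{N\geq1}$ is unbounded on $\ell^p(\Z;\E)$ for every $p\in(1,\infty)$.
\end{theorem}

The hypothesis holds for polynomial sequences of degree at least two and, by Brun's sieve, for the primes.

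\begin{theorem}\label{thm:semigroup}
There are a compact abelian group $G$, a semigroup $(T_t)_{t>0}$ of convolutions by probability measures on $G$, and a continuous function $f\colon G\to\E_+$ with the following properties. The semigroup is bounded analytic on $L^p(G)$ for every $p\in(1,\infty)$, and
\[
\sup_{I\subseteq(0,\infty)\text{ finite}}\,\Bigl\|\sup_{t\in I}T_tf(x)\Bigr\|_{\E}=\infty\qquad\text{for every }x\in G.
\]
\end{theorem}

These results have a purely scalar consequence. We call a family $(A_\alpha)$ \emph{dominated by martingales} on $L^p(X)$ if there is a constant $C$ with the following property. For each finite set $I$ of indices, there are a $\sigma$-finite filtered measure space $(\Omega,(\mc F_t)_{t=0}^T)$ and positive operators $U\colon L^p(X)\to L^p(\Omega)$ and $V\colon L^p(\Omega)\to L^p(X)$, with $\|U\|\,\|V\|\le C$, such that
\begin{equation}\label{eq:dominated}
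A_\alpha f\le V\Bigl(\max_{t}\EE(Uf\mid\mc F_t)\Bigr)\qquad\text{for all }\alpha\in I,\ f\ge0 .
\end{equation}
Rota's theorem and the method of shifted dyadic systems give dominations of this form. Such dominations are also a standard route to noncommutative maximal inequalities; see \cite{Me07,CW22}.

\begin{corollary}[No domination by martingales]\label{cor:martingale}
None of the families in Theorems \ref{thm:euclid}, \ref{thm:sequences}, and \ref{thm:semigroup} is dominated by martingales on $L^p$, for any $p\in(1,\infty)$.
\end{corollary}

\begin{remark}
The hypotheses cannot simply be omitted. Averages over a segment starting at the origin, averages along a sequence with $a_n=O(n)$, and symmetric Markov semigroups are all controlled by the Hardy--Littlewood property. We do not know whether Theorem \ref{thm:euclid}(a) extends from algebraic hypersurfaces to all smooth strictly convex hypersurfaces that enclose the origin, when $d\ge3$.
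\end{remark}

Let us describe the idea for spheres. The coordinates of the lattice are indexed by spheres, and the test function takes at $y$ the indicator of the set of spheres through $y$. Its lattice maximal function at $x$ then dominates the indicator of many concentric spheres, no two of which share a point. We need a norm that separates these two kinds of vectors and still obeys Doob's inequality. The key fact is a covering lemma: if $y$ is a random point, then with high probability boundedly many points pierce all spheres that at some time are conditionally likely to contain $y$.

Section \ref{sec:prelim} collects the definitions. We prove the covering lemma in Section \ref{sec:covering} and construct $\E$ in Section \ref{sec:construction}. Theorem \ref{thm:euclid} is proved in Section \ref{sec:euclid}, and the remaining results in Section \ref{sec:ergodic}. Appendix \ref{sec:appendix} contains the stopping time argument by which we verify the Hardy--Littlewood property.

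\section{Preliminaries}\label{sec:prelim}

All lattices are real. For a finite collection $\mc D$ of dyadic intervals and a locally integrable $f\colon\R\to E$, we write
\[
\widetilde M_{\mc D}f:=\sup_{I\in\mc D}\,\langle|f|\rangle_I\ind_I,\qquad\langle f\rangle_I:=\frac1{|I|}\int_If .
\]

\begin{definition}[Hardy--Littlewood property]
A Banach lattice $E$ has the \emph{Hardy--Littlewood property} if
\[
\hl(E):=\sup_{\mc D}\|\widetilde M_{\mc D}\|_{L^2(\R;E)\to L^2(\R;E)}<\infty .
\]
\end{definition}

\begin{remark}\leavevmode
\begin{itemize}[leftmargin=20pt]
\item The same class of lattices is obtained with any exponent $p\in(1,\infty)$, and with cubes or balls in any dimension \cite{GMT93}.
\item If $E$ has the Hardy--Littlewood property and $p\in(1,\infty)$, then $g\mapsto\max_t|\EE(g\mid\mc F_t)|$ is bounded on $L^p(\Omega;E)$ for every $\sigma$-finite filtered measure space, with a bound depending only on $E$ and $p$ \cite[Lemma 3.4]{DKK21}. We use this only for Corollary \ref{cor:martingale}.
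\item By Fubini's theorem, the $\ell^2$-sum $E$ of lattices $E_j$ satisfies $\hl(E)=\sup_j\hl(E_j)$.
\end{itemize}
\end{remark}

Until Corollary \ref{cor:martingale} is proved, $\Omega$ denotes a finite probability space in which every point has positive mass, and $(\mc F_t)_{t=0}^T$ a filtration on it. For a finite set $\Lambda$ and a function $g\colon\Omega\to\R^\Lambda$, we put
\[
g^*:=\max_{0\le t\le T}\EE\bigl(|g|\bigm|\mc F_t\bigr),
\]
where all operations are taken coordinatewise. It is enough to control $g^*$ for bounded functions $g$ and with a fixed probability.

\begin{proposition}\label{prop:local}
Let $F$ be $\R^\Lambda$ with a lattice norm. Assume that
\begin{equation}\label{eq:local}
\PP\bigl(\|g^*\|_F>16\bigr)\le\tfrac14
\end{equation}
for every $\Omega$, every filtration, and every $g\colon\Omega\to F$ with $\|g\|_F\le1$ everywhere. Then $\hl(F)\le2^{10}$.
\end{proposition}

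The proof is given in Appendix \ref{sec:appendix}. Our norms are built from families of subsets of $\Lambda$. A set is \emph{covered by $n$ members} of a family if it is contained in a union of at most $n$ of them. The next relation says that the elements of an unknown member of one family can be guessed with few mistakes, using members of a second family.

\begin{definition}\label{def:prec}
Let $\mc S$ and $\mc S'$ be families of subsets of a finite set $\Lambda$, and let $h\in\N$. We write $\mc S\prec_h\mc S'$ if one can assign a set $\Gamma(B)\in\mc S'\cup\{\emptyset\}$ to each $B\subseteq\Lambda$ with $1\le|B|\le h$ so that the following holds. Whenever $e_0,\dots,e_h$, not necessarily distinct, lie in a common member of $\mc S$, we have
\[
e_b\in\Gamma(\{e_0,\dots,e_{b-1}\})\qquad\text{for some }b\in\{1,\dots,h\}.
\]
\end{definition}

Taking all the $e_b$ equal shows that
\begin{equation}\label{eq:singleton}
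e\in\Gamma(\{e\})\qquad\text{whenever $e$ lies in a member of }\mc S.
\end{equation}
Definition \ref{def:prec} is a variant of the mistake bounds of learning theory, in particular of the one for the closure algorithm; see \cite{Li88,HSW90}.

\section{A covering lemma for maximal level sets}\label{sec:covering}

The bound in the following lemma depends neither on the size of $\Lambda$ nor on the length of the filtration.

\begin{lemma}\label{lem:covering}
Let $\mc S\prec_h\mc S'$, let $n\in\N$, and let $\lambda,\varepsilon\in(0,1)$. Let $U$ be a random subset of $\Lambda$ such that every $U(\omega)$ is covered by $n$ members of $\mc S$. Then, with probability at least $1-\varepsilon$, the random set
\[
W:=\Bigl\{e\in\Lambda:\max_{0\le t\le T}\PP(e\in U\mid\mc F_t)>\lambda\Bigr\}
\]
is covered by $\bigl(hn/(\lambda\varepsilon)\bigr)^h$ members of $\mc S'$.
\end{lemma}

\begin{proof}
For $L\subseteq\Lambda$, put
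\[
\overline L:=\bigcup\{\Gamma(B):B\subseteq L,\ 1\le|B|\le h\}.
\]
This set increases with $L$. It is covered by $|L|^h$ members of $\mc S'$, because each such $B$ is the range of a map from $\{1,\dots,h\}$ to $L$.

Fix an order on $\Lambda$ and run through the pairs $(t,e)$ lexicographically, with $t$ as the leading index. At the step $(t,e)$ we \emph{select} $e$ if
\[
\PP(e\in U\mid\mc F_t)>\lambda\qquad\text{and}\qquad e\notin\overline{L'},
\]
where $L'$ is the set of elements selected at earlier steps. Let $G_{t,e}$ be the event that $e$ is selected at the step $(t,e)$. By induction over the steps, $G_{t,e}\in\mc F_t$. Let $L$ be the set of all selected elements.

A selected element belongs to $U(\omega)$ for some $\omega$, and hence to a member of $\mc S$. By \eqref{eq:singleton}, it is never selected again, and it belongs to $\overline L$. An element of $W$ that is never selected belongs to $\overline L$ by the selection rule. Thus $W\subseteq\overline L$.

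Each member of $\mc S$ contains at most $h$ selected elements. Indeed, suppose that it contains $e_0,\dots,e_h$, selected in this order. The selection rule gives $e_b\notin\Gamma(\{e_0,\dots,e_{b-1}\})$ for all $b\in\{1,\dots,h\}$, contrary to Definition \ref{def:prec}. Hence $|L\cap U|\le hn$ everywhere. Since $G_{t,e}\in\mc F_t$, we obtain
\[
\lambda\,\EE|L|=\lambda\sum_{t,e}\PP(G_{t,e})
\le\sum_{t,e}\EE\bigl(\ind_{G_{t,e}}\PP(e\in U\mid\mc F_t)\bigr)
=\EE|L\cap U|\le hn .
\]
By Markov's inequality, $|L|\le hn/(\lambda\varepsilon)$ with probability at least $1-\varepsilon$.
\end{proof}

\section{Construction of the lattice}\label{sec:construction}

Given $h\in\N$, define integers $n_i=n_i(h)$ by
\[
n_1:=1,\qquad n_{i+1}:=(4^{i+1}hn_i)^h .
\]
Thus $n_{i+1}$ is the bound in Lemma \ref{lem:covering} for $n=n_i$, $\lambda=2^{-i}$, and $\varepsilon=2^{-i-2}$.

\begin{proposition}\label{prop:norm}
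Let $\mc S_1\prec_h\mc S_2\prec_h\dots\prec_h\mc S_K$ be families of subsets of a finite set $\Lambda$. Then $\R^\Lambda$ can be given a lattice norm such that the resulting lattice $F$ has the following properties:
\begin{enumerate}[(i),leftmargin=25pt]
\item $\hl(F)\le2^{10}$;
\item $\|\ind_S\|_F\le1$ for every $S\in\mc S_1$;
\item $\|\ind_A\|_F\ge2^{K-2}$ for every $A\subseteq\Lambda$ that is not covered by $n_K$ members of $\mc S_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mc B$ be the set of all $v\in[-1,1]^\Lambda$ such that, for each $i\in\{1,\dots,K\}$, the level set $\{e:|v_e|>2^{-i}\}$ is covered by $n_i$ members of $\mc S_i$. The set $\mc B$ is compact and contains $[-2^{-K},2^{-K}]^\Lambda$. It is also solid: if $|w|\le|v|$ and $v\in\mc B$, then $w\in\mc B$. Therefore $\conv\mc B$ is the closed unit ball of a lattice norm, and this norm defines $F$.

We first show that
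\begin{equation}\label{eq:key}
\PP(g^*\in4\mc B)\ge\tfrac34\qquad\text{for every }g\colon\Omega\to\mc B .
\end{equation}
For $1\le i\le K-1$, put
\[
U_i:=\{e:|g_e|>2^{-i}\},\qquad W_i:=\bigl\{e:\max_t\PP(e\in U_i\mid\mc F_t)>2^{-i}\bigr\}.
\]
Since $|g|\le2^{-i}+\ind_{U_i}$, we have
\[
\bigl\{e:\tfrac14g^*_e>2^{-(i+1)}\bigr\}=\bigl\{e:g_e^*>2\cdot2^{-i}\bigr\}\subseteq W_i .
\]
By Lemma \ref{lem:covering}, the set $W_i$ is covered by $n_{i+1}$ members of $\mc S_{i+1}$ outside an event of probability at most $2^{-i-2}$. These probabilities add up to less than $\frac14$. Outside the union of the exceptional events, $\frac14g^*$ satisfies the conditions defining $\mc B$ at the levels $2,\dots,K$. The condition at level $1$ holds because $\frac14g^*\le\frac14$. This proves \eqref{eq:key}.

For the trivial filtration, $g^*=\EE|g|$ is constant, so \eqref{eq:key} gives $\EE|g|\in4\mc B$. As $\mc B$ is solid, it follows that
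\begin{equation}\label{eq:convex}
\conv\mc B\subseteq4\mc B .
\end{equation}

(i) Suppose that $\|g\|_F\le1$ everywhere. By \eqref{eq:convex}, the function $\frac14g$ takes its values in $\mc B$. By \eqref{eq:key}, we have $g^*\in16\mc B$ with probability at least $\frac34$. This is \eqref{eq:local}, so Proposition \ref{prop:local} applies.

(ii) Let $S\in\mc S_1$. We apply Lemma \ref{lem:covering} repeatedly on a one-point probability space, with $U=W=S$. This shows that $S$ is covered by $n_i$ members of $\mc S_i$ for every $i$. Hence $\ind_S\in\mc B$.

(iii) Put $\tau:=\|\ind_A\|_F$. By \eqref{eq:convex}, we have $\ind_A/(4\tau)\in\mc B$. If $1/(4\tau)>2^{-K}$, then $A$ would be covered by $n_K$ members of $\mc S_K$. Thus $\tau\ge2^{K-2}$.
\end{proof}

The lattice $F$ is determined by the data $(\Lambda,h,K,\mc S_1,\dots,\mc S_K)$. Up to relabelling $\Lambda$, there are only countably many such data.

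\begin{definition}\label{def:E}
We let $\E$ be the $\ell^2$-sum of the lattices $F$ from Proposition \ref{prop:norm}, with one summand for each choice of data.
\end{definition}

Being an $\ell^2$-sum of finite-dimensional lattices, $\E$ is reflexive and has a $1$-unconditional basis. By Proposition \ref{prop:norm}(i), we have $\hl(\E)\le2^{10}$. Lattices $F$ with different values of $K$ occupy different summands.

\begin{remark}
The unit vectors indexed by a set $S\in\mc S_1$ span $\ell^\infty_{|S|}$ isometrically, so $\E$ has no finite concavity. This may be compared with a theorem of Lerner \cite{Le26}: if the Hardy--Littlewood maximal operator is bounded on a Banach function space over $\R^d$ with finite concavity, then it is bounded on the associate space.
\end{remark}

\section{Averages over spheres and curves}\label{sec:euclid}

We deduce Theorem \ref{thm:euclid} from a general criterion. Let $(V_k)_{k\ge1}$ be closed subsets of $\R^d$. A \emph{ladder of height $h$} consists of translates $H_a=x_a+V_{k_a}$, $0\le a\le h$, and points $y_1,\dots,y_{h+1}\in\R^d$ such that
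\begin{equation}\label{eq:ladder}
y_b\in H_a\quad(0\le a<b\le h+1),\qquad\qquad y_b\notin H_b\quad(1\le b\le h).
\end{equation}
The absence of high ladders is a chain condition of the kind that defines equations in model theory \cite{PS84}.

\begin{proposition}\label{prop:criterion}
Let $(\mu_k)_{k\geq1}$ be compactly supported probability measures on $\R^d$, and put $A_kf(x):=\int f(x+u)\dd\mu_k(u)$. Assume that there are closed sets $V_k\subseteq\R^d$, a number $c>0$, and $m,h\in\N$ such that
\begin{enumerate}[(V1),leftmargin=35pt]
\item $\mu_k(V_k)\ge c$ for all $k$;
\item no point belongs to more than $m$ of the sets $V_k$;
\item there is no ladder of height $h$.
\end{enumerate}
Let $K\in\N$ and $J:=mn_K(h)+1$, and suppose that $\mu_1,\dots,\mu_J$ are supported in $\{|u|\le R\}$. Then there are a summand $F$ of $\E$ with parameter $K$ and a continuous function $f\colon\R^d\to F_+$, supported in $\{|y|\le R+2\}$, such that $\|f\|_F\le1$ everywhere and
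\[
\Bigl\|\sup_{k\le J}A_kf(x)\Bigr\|_F\ge c\,2^{K-2}\qquad\text{whenever }|x|\le1 .
\]
\end{proposition}

\begin{proof}
Put $X:=\{|x|\le1\}$ and $Y:=\{|y|\le R+2\}$. For $\delta>0$ and $y\in Y$, let
\[
Z^\delta(y):=\bigl\{(x,k)\in X\times\{1,\dots,J\}:\dist(y-x,V_k)\le\delta\bigr\}.
\]

First, we choose a sequence of thicknesses. We claim that for every $\eta>0$ there is a $\delta>0$ for which no $e_0,\dots,e_h\in X\times\{1,\dots,J\}$ and $y_1,\dots,y_{h+1}\in Y$ satisfy
\begin{equation}\label{eq:thickladder}
e_a\in Z^\delta(y_b)\quad(0\le a<b\le h+1),\qquad e_b\notin Z^\eta(y_b)\quad(1\le b\le h).
\end{equation}
Otherwise, we take such configurations for a sequence $\delta\to0$. Along a subsequence, the indices $k_a$ of $e_a=(x_a,k_a)$ are constant, and the points $x_a$ and $y_b$ converge. In the limit, $y_b-x_a\in V_{k_a}$ for $a<b$, and $\dist(y_b-x_b,V_{k_b})\ge\eta$ for $1\le b\le h$. This is a ladder, contrary to (V3).

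Similarly, (V2) and the compactness of $Y-X$ give a $\delta_K>0$ such that
\begin{equation}\label{eq:overlap}
\bigl|Z^{\delta_K}(y)\cap(\{x\}\times\{1,\dots,J\})\bigr|\le m\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}
For $i=K-1,\dots,1$ in turn, we let $\delta_i$ be the number $\delta$ that the claim provides for $\eta=\delta_{i+1}$.

Next, we define the lattice. Let $X_0\subseteq X$ be a finite $\frac12\delta_1$-net of $X$, and put
\[
\Lambda:=X_0\times\{1,\dots,J\},\qquad\mc S_i:=\{\Lambda\cap Z^{\delta_i}(y):y\in Y\}.
\]
We check that $\mc S_i\prec_h\mc S_{i+1}$. If $B$ is contained in some $Z^{\delta_i}(y)$, fix one such point $y(B)\in Y$ and put $\Gamma(B):=\Lambda\cap Z^{\delta_{i+1}}(y(B))$. Otherwise, put $\Gamma(B):=\emptyset$. Suppose that $e_0,\dots,e_h\in\Lambda\cap Z^{\delta_i}(y)$ violate Definition \ref{def:prec}. Then they satisfy \eqref{eq:thickladder}, with $\delta=\delta_i$ and $\eta=\delta_{i+1}$, for the points
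\[
y_b:=y(\{e_0,\dots,e_{b-1}\})\quad(1\le b\le h),\qquad y_{h+1}:=y .
\]
This is impossible. We let $F$ be the lattice given by Proposition \ref{prop:norm}.

Finally, we define the function. Choose a continuous $\varphi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12\delta_1]$ and vanishes on $[\delta_1,\infty)$. Choose also a continuous $\chi\colon\R^d\to[0,1]$ that equals $1$ on $\{|y|\le R+1\}$ and is supported in $Y$. Put
\[
f(y)_{(x,k)}:=\chi(y)\,\varphi\bigl(\dist(y-x,V_k)\bigr),\qquad(x,k)\in\Lambda .
\]
For $y\in Y$, the vector $f(y)$ is at most the indicator of $\Lambda\cap Z^{\delta_1}(y)\in\mc S_1$. Hence $\|f\|_F\le1$ everywhere, by Proposition \ref{prop:norm}(ii).

Given $x\in X$, choose $x_0\in X_0$ with $|x-x_0|\le\frac12\delta_1$. If $u\in V_k$ and $|u|\le R$, then $f(x+u)_{(x_0,k)}=1$. By (V1), it follows that
\[
\sup_{k\le J}A_kf(x)\ge c\,\ind_{\{x_0\}\times\{1,\dots,J\}} .
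\]
Since $J>mn_K$, the bound \eqref{eq:overlap} shows that $\{x_0\}\times\{1,\dots,J\}$ is not covered by $n_K$ members of $\mc S_K$. Proposition \ref{prop:norm}(iii) now gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
We take $\E$ as in Definition \ref{def:E} and verify (V1)--(V3) in the two cases.

(a) Put $V_k:=\{u:P(u/r_k)=0\}$. Then (V1) holds with $c=\mu(\{P=0\})$. For fixed $u$, the polynomial $s\mapsto P(su)$ does not vanish at $s=0$, so it has at most $m:=\deg P$ roots. This gives (V2).

For (V3), consider a ladder of height $h$. The translate $H_a$ is the zero set of the polynomial $p_a(y):=P((y-x_a)/r_{k_a})$. By \eqref{eq:ladder}, the matrix $(p_a(y_b))_{1\le a,b\le h}$ is triangular with nonzero diagonal. Thus $p_1,\dots,p_h$ are linearly independent polynomials of degree at most $m$, and so $h\le\binom{d+m}{m}$. Therefore (V3) holds with $h=\binom{d+m}{m}+1$.

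(b) Put $V_k:=\{(t,\gamma(t)):\frac12\,4^{-k}\le t\le4^{-k}\}$. Then (V1) holds with $c=\frac12$. The sets $V_k$ are pairwise disjoint, so (V2) holds with $m=1$.

We claim that two distinct translates $x+V_k$ and $x'+V_{k'}$ share at most one point. If $x=x'$, they are disjoint. Otherwise, write $x'-x=(\alpha,\beta)\ne0$. A common point $x+(t,\gamma(t))$ satisfies $\gamma(t)-\gamma(t-\alpha)=\beta$. This equation has no solution if $\alpha=0$. If $\alpha\ne0$, it has at most one, because strict convexity makes its left side strictly monotone in $t$.

In a ladder of height $2$, the point $y_1$ shows that $H_0\ne H_1$, and the set $H_2$ shows that $y_2\ne y_3$. But $y_2,y_3\in H_0\cap H_1$, which contradicts the claim. Therefore (V3) holds with $h=2$.

In both cases, all the measures are supported in one ball $\{|u|\le R\}$. For each $K$, let $f_K$ be the function given by Proposition \ref{prop:criterion}, regarded as $\E$-valued. Then
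\[
f:=\sum_{K\ge1}2^{-K/2}f_K
\]
is continuous, positive, and compactly supported. For $|x|\le1$ and $J=mn_K+1$, the inequality $f\ge2^{-K/2}f_K$ gives
\[
\Bigl\|\sup_{k\le J}A_kf(x)\Bigr\|_{\E}\ge c\,2^{K/2-2},
\]
and the right side tends to infinity with $K$.
\end{proof}

\section{Ergodic averages and analytic semigroups}\label{sec:ergodic}

\subsection*{Averages along sparse sequences}

For a general sequence we have no control over the intersections of translates at one scale. We avoid them by including in the families $\mc S_i$ sets that contain everything near a given point at a given scale.

\begin{proof}[Proof of Theorem \ref{thm:sequences}]
Put $a_0:=0$ and $N_0:=0$. We choose $N_1<N_2<\cdots$ recursively and write $R_k:=a_{N_k}$. By the hypothesis, we can take $N_k$ so large that the set
\[
V_k:=\{a_n:N_{k-1}<n\le N_k,\ a_n-a_{n-1}>R_{k-1}\}
\]
has at least $\frac12N_k$ elements. The sets $V_k$ are pairwise disjoint, and $V_k\subseteq[1,R_k]$. Distinct points of $V_k$ are more than $R_{k-1}$ apart. Hence
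\begin{equation}\label{eq:onepoint}
|(x+V_k)\cap(x'+V_{k'})|\le1\qquad\text{for all }x,x'\in\Z\text{ and }k\ne k'.
\end{equation}

Fix $K\in\N$, and put $J:=n_K(2)+1$ and $\Lambda:=\{-R_J,\dots,R_J\}\times\{1,\dots,J\}$. Let $\mc S_i$ consist of all the sets
\[
Z(y):=\{(x,k)\in\Lambda:y-x\in V_k\},\qquad y\in\Z,
\]
and all the sets
\[
D_i(z,j):=\{(x,k)\in\Lambda:k=j,\ |x-z|\le2^iR_j\},\qquad z\in\Z,\ 1\le j\le J .
\]

We check that $\mc S_i\prec_2\mc S_{i+1}$. Put $\Gamma(\{(x,k)\}):=D_{i+1}(x,k)$. If $B=\{(x,k),(x',k')\}$ has $k\ne k'$ and lies in some $Z(y)$, then $y$ is unique by \eqref{eq:onepoint}, and we put $\Gamma(B):=Z(y)$. For all other two-element sets, we put $\Gamma(B):=\emptyset$.

Let $e_a=(x_a,k_a)$, $a=0,1,2$, lie in a common member of $\mc S_i$. If $k_0=k_1$, then $|x_1-x_0|\le2^{i+1}R_{k_0}$ for either type of member, so $e_1\in\Gamma(\{e_0\})$. If $k_0\ne k_1$, then the member is some $Z(y)$, and $e_2\in Z(y)=\Gamma(\{e_0,e_1\})$. This verifies Definition \ref{def:prec}.

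Let $F$ be the lattice given by Proposition \ref{prop:norm}, and put $f(y):=\ind_{Z(y)}$. Then $\|f\|_F\le1$, and $f$ is supported in $[-R_J,2R_J]$. For $|x|\le R_J$, the coordinate $(x,k)$ of $B_{N_k}f(x)$ is at least $|V_k|/N_k\ge\frac12$. Each member of $\mc S_K$ contains at most one point of $\{x\}\times\{1,\dots,J\}$, and $J>n_K$. Therefore
\[
\Bigl\|\sup_{k\le J}B_{N_k}f(x)\Bigr\|_F\ge2^{K-3}\qquad\text{for }|x|\le R_J .
\]
Comparing the $\ell^p$-norms, we see that the lattice maximal operator has norm at least $(2/3)^{1/p}\,2^{K-3}$ on $\ell^p(\Z;\E)$. Since $K$ is arbitrary, it is unbounded.
\end{proof}

\subsection*{Analytic semigroups}

We use random walks that have a spectral gap, but whose position reveals the number of steps taken, up to a very large time.

\begin{proof}[Proof of Theorem \ref{thm:semigroup}]
Fix $K\in\N$ and put
\[
J:=n_K(1)+1,\qquad\theta:=5\cdot3^K,\qquad w:=J\theta,\qquad D:=8\cdot3^Kw^2 .
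\]
The times $t_k:=w^2+k\theta w$, $1\le k\le J$, are integers with $t_k\le2w^2$. Choose a prime $q\ge16D^2$, and let $G_K:=\F_q^D$. Let $\nu^K$ be the uniform probability measure on the points
\[
\phi(s):=(s,s^2,\dots,s^D),\qquad s\in\F_q\setminus\{0\}.
\]
Weil's theorem \cite[Theorem 5.38]{LN97} states that $|\sum_{s\in\F_q}e^{2\pi ig(s)/q}|\le(D-1)\sqrt q$ for every nonconstant polynomial $g$ over $\F_q$ of degree at most $D<q$. Hence every nontrivial character $\xi$ of $G_K$ satisfies
\begin{equation}\label{eq:gap}
\Bigl|\int\xi\dd\nu^K\Bigr|\le\frac{D\sqrt q}{q-1}\le\frac12 .
\end{equation}
We define
\[
\nu^K_t:=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}(\nu^K)^{*n},\qquad T^K_tf(x):=\int f(x+u)\dd\nu_t^K(u).
\]

First, we construct a lattice for this semigroup. Let $\Lambda:=G_K\times\{1,\dots,J\}$. For $y\in G_K$ and $1\le i\le K$, let $Z_i(y)$ be the set of all $(x,k)\in\Lambda$ for which there are integers $c_s$ with
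\begin{equation}\label{eq:words}
y-x=\sum_sc_s\phi(s),\qquad\sum_s|c_s|\le3^i\cdot4w^2,\qquad\Bigl|\sum_sc_s-t_k\Bigr|\le3^i\cdot2w .
\end{equation}
Put $\mc S_i:=\{Z_i(y):y\in G_K\}$.

We check that $\mc S_i\prec_1\mc S_{i+1}$. For $e=(x,k)$, put $y(e):=x+t_k\phi(1)$, so that $e\in Z_i(y(e))$, and let $\Gamma(\{e\}):=Z_{i+1}(y(e))$. Suppose that $e_0=(x_0,k_0)$ and $e_1=(x_1,k_1)$ lie in $Z_i(y)$. Write
\[
y(e_0)-x_1=(y(e_0)-x_0)-(y-x_0)+(y-x_1),
\]
and use a representation \eqref{eq:words} for each of the three terms. The resulting coefficients have total absolute value at most $3^{i+1}\cdot4w^2$. Their sum is within $3^{i+1}\cdot2w$ of $t_{k_0}-t_{k_0}+t_{k_1}=t_{k_1}$. Thus $e_1\in\Gamma(\{e_0\})$, as required.

Each $Z_K(y)$ contains at most one point of $\{x\}\times\{1,\dots,J\}$. Indeed, suppose that $(x,k)$ and $(x,k')$ belong to it, with coefficients $c_s$ and $c_s'$. Then
\[
\sum_s(c_s-c'_s)\phi(s)=0,\qquad\sum_s|c_s-c_s'|\le D<q .
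\]
By the Vandermonde determinant, any $D$ of the vectors $\phi(s)$ are linearly independent over $\F_q$. So $c_s=c'_s$ for all $s$. It follows that $|k-k'|\theta w\le4\cdot3^Kw$, which forces $k=k'$.

Let $F$ be the lattice given by Proposition \ref{prop:norm}, and put $f_K(y):=\ind_{Z_1(y)}$, so that $\|f_K\|_F\le1$. The measure $\nu^K_{t_k}$ is the law of a sum $u$ of $N$ independent steps with law $\nu^K$, where $N$ is Poisson with mean $t_k$. By Chebyshev's inequality, $|N-t_k|\le2w$ with probability at least $1-t_k/(4w^2)\ge\frac12$. On this event, $(x,k)\in Z_1(x+u)$. Hence the coordinate $(x,k)$ of $T^K_{t_k}f_K(x)$ is at least $\frac12$. By Proposition \ref{prop:norm}(iii),
\begin{equation}\label{eq:semigroupbound}
\Bigl\|\sup_{k\le J}T^K_{t_k}f_K(x)\Bigr\|_F\ge2^{K-3}\qquad\text{for every }x\in G_K .
\end{equation}

Next, we combine these examples. Let $G:=\prod_KG_K$, with its Haar probability measure, and put
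\[
T_tf(x):=\int f(x+u)\dd\nu_t(u),\qquad\nu_t:=\bigotimes_K\nu^K_t .
\]
This is a semigroup of positive contractions on every $L^p(G)$. It is strongly continuous for $p<\infty$, because the functions of finitely many coordinates are dense.

A character $\xi=(\xi_K)$ of $G$ has only finitely many nontrivial components, and
\[
T_t\xi=e^{-t\psi(\xi)}\xi,\qquad\psi(\xi):=\sum_K\Bigl(1-\int\xi_K\dd\nu^K\Bigr).
\]
By \eqref{eq:gap}, each nonzero term lies in the disc $|z-1|\le\frac12$. So $\psi(\xi)$ lies in the closed sector of half-angle $\pi/6$ about the positive axis. By Plancherel's theorem, the semigroup extends to a holomorphic family of contractions on $L^2(G)$ for $|\arg t|<\pi/3$. Stein's interpolation argument \cite[Chapter III, Section 2]{St70}, applied between this bound and the contractivity on $L^1$ and $L^\infty$, shows that the semigroup is bounded analytic on $L^p(G)$ for every $p\in(1,\infty)$.

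Finally, the function $f(x):=\sum_K2^{-K/2}f_K(x_K)$ is continuous from $G$ to $\E_+$. It satisfies $T_tf(x)\ge2^{-K/2}T_t^Kf_K(x_K)$ for every $K$. Together with \eqref{eq:semigroupbound}, this gives the assertion.
\end{proof}

\subsection*{Domination by martingales}

\begin{proof}[Proof of Corollary \ref{cor:martingale}]
Suppose that one of the families satisfies \eqref{eq:dominated}. Let $F$ be a summand of $\E$, and let $f\in L^p(X;F)$ be positive. Applying \eqref{eq:dominated} to each coordinate of $f$, we get
\[
\sup_{\alpha\in I}A_\alpha f\le V\Bigl(\max_t\EE(Uf\mid\mc F_t)\Bigr)
\]
in the order of $F$. Positive operators extend to $F$-valued functions with the same norm \cite[Theorem 2.1.3]{HNVW16}. Moreover, Doob's inequality holds in $L^p(\Omega;F)$ with a constant depending only on $\E$ and $p$, as recalled in Section \ref{sec:prelim}. The lattice maximal operator is therefore bounded on $L^p(X;F)$, uniformly over the summands $F$. This contradicts Proposition \ref{prop:criterion}, the proof of Theorem \ref{thm:sequences}, or \eqref{eq:semigroupbound}, according to the family.
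\end{proof}

\appendix

\section{A local bound implies the Hardy--Littlewood property}\label{sec:appendix}

We prove Proposition \ref{prop:local} by sparse domination. The stopping condition \eqref{eq:stop2}, which monitors the norm of the running lattice supremum, is the one used by H\"anninen \cite{Ha17} and by H\"anninen and Lorist \cite{HL19}. We add the scalar condition \eqref{eq:stop1} because \eqref{eq:local} concerns only bounded functions.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $f\in L^2(\R;F)$, which we may assume to be positive. The maximal intervals of $\mc D$ are disjoint and can be treated separately, and enlarging $\mc D$ only increases $\widetilde M_{\mc D}f$. So we may assume that $\mc D$ consists of all dyadic subintervals of one dyadic interval $I_0$ down to a fixed length, and that $f$ is supported in $I_0$. Write $a_I:=\langle\|f\|_F\rangle_I$.

The \emph{children} of $S\in\mc D$ are the maximal intervals $I\in\mc D$, $I\subsetneq S$, that satisfy at least one of the conditions
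\begin{gather}
a_I>4a_S,\label{eq:stop1}\\
\Bigl\|\sup_{Q\in\mc D,\ I\subseteq Q\subseteq S}\langle f\rangle_Q\Bigr\|_F>128\,a_S .\label{eq:stop2}
\end{gather}
Let $\mc T$ consist of $I_0$, its children, their children, and so on.

We first show that the children of $S$ cover at most half of $S$. If $a_S=0$, there are no children, so assume that $a_S>0$. Let $\mc P$ be the collection of maximal intervals $I\in\mc D$, $I\subsetneq S$, that satisfy \eqref{eq:stop1}. They cover at most a quarter of $S$. Comparison with the dyadic parent shows that $a_I\le8a_S$ for $I\in\mc P$.

Partition $S$ into the members of $\mc P$ and those shortest intervals of $\mc D$ that are not contained in a member of $\mc P$. Let $g$ equal $\langle f\rangle_I$ on each interval $I$ of this partition. Then $\|g\|_F\le8a_S$ on $S$. We regard $S$ as a finite probability space, whose points are the shortest intervals, with the dyadic filtration.

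A child $I\notin\mc P$ is not contained in a member of $\mc P$, by its maximality, and so it satisfies \eqref{eq:stop2}. Every $Q\in\mc D$ with $I\subseteq Q\subseteq S$ is then a union of intervals of the partition, so $\langle g\rangle_Q=\langle f\rangle_Q$. Hence $\|g^*\|_F>16\cdot8a_S$ on $I$. By \eqref{eq:local}, such children cover at most another quarter of $S$.

For $S\in\mc T$, let $E_S$ be the part of $S$ outside its children. These sets are pairwise disjoint, and we have shown that $|E_S|\ge\frac12|S|$.

Next, we estimate the maximal function. For $Q\in\mc D$, let $\pi(Q)$ be the smallest member of $\mc T$ that contains $Q$. Fix $S\in\mc T$ and $x\in S$, and let $I$ be the smallest interval of $\mc D$ with $x\in I$ and $\pi(I)=S$. Either $I=S$, or $I$ is contained in no child of $S$ and hence violates \eqref{eq:stop2}. In both cases,
\[
\Bigl\|\sup_{Q\ni x,\ \pi(Q)=S}\langle f\rangle_Q\Bigr\|_F\le128\,a_S .
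\]
Summing over $S$, we obtain
\[
\|\widetilde M_{\mc D}f(x)\|_F\le128\sum_{S\in\mc T}a_S\ind_S(x).
\]

Finally, let $M$ be the scalar dyadic maximal operator, whose norm on $L^2(\R)$ is at most $2$. For every nonnegative $u\in L^2(\R)$,
\[
\sum_{S\in\mc T}a_S\langle u\rangle_S|S|
\le2\sum_{S\in\mc T}\int_{E_S}M(\|f\|_F)\,Mu
\le8\,\|f\|_{L^2(\R;F)}\|u\|_{L^2(\R)} .
\]
By duality, $\hl(F)\le128\cdot8=2^{10}$.
\end{proof}

\end{document}
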